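\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}
\newcommand{\sV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Mimicking with pure-jump martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the families of laws on the line which are the marginals of a
pure-jump martingale: the time derivative of the call prices, with respect to some
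deterministic clock, must be lower semicontinuous in the strike. In that case the
martingale can be chosen to be strong Markov. For each $p\in[0,2)$ we also determine
when the marginals can be matched with finite expected $p$-variation. For total
variation we remove Hobson's dispersion and regularity assumptions. The minimum is
always attained, it lies between one and two times the Wasserstein length of the
family, and when finite it is the price of a pathwise sub-hedge.
\end{abstract}

\section{The problem}

Suppose we are told the one-dimensional laws $(\mu_t)_{0\le t\le T}$ of a real
martingale and nothing else. A martingale with these laws is said to {\em mimic} the
original, or to be {\em consistent} with $(\mu_t)$. We ask when there is a consistent
martingale which is {\em pure-jump}, meaning that its continuous martingale part
vanishes, and how little such a martingale needs to move. In financial terms the data
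are the call prices $C(t,x)=\int(y-x)^+\mu_t(dy)$. The first question is whether these
prices can reveal a diffusive component in the underlying. The second includes the
robust lower bound for the price of a claim on total variation.

By Kellerer's theorem~\cite{Kel}, consistent Markov martingales exist as soon as
$(\mu_t)$ increases in convex order; see Hirsch et al~\cite{HPRY} for many
constructions. Lowther~\cite{Low} showed that there is a continuous one if the laws
vary continuously and have connected supports. Pure-jump solutions have been obtained
under structural hypotheses. Madan and Yor~\cite{MY} need ordered barycentre functions,
and Henry-Labord\`ere et al~\cite{HTT} need smoothness and a condition on the shape of
the marginals. Juillet~\cite{Jui} and Br\"uckerhoff et al~\cite{BHJ} study martingales
built from shadows for wider classes of marginals. We know of no earlier necessary and
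sufficient condition for a pure-jump solution.

Our starting point is Hobson~\cite{Hob}, whose results we quote with the numbering of
the arXiv version of May 2015. His Theorem~2.1 gives piecewise constant consistent
Markov martingales. It assumes that $\partial_tC$ is continuous, that
$\partial_t\mu_t=\lambda_t-\gamma_t$ is a finite signed measure with integrable mass,
and that the rate $d\gamma_t/d\mu_t$ exists and is bounded. Under further regularity,
and a dispersion assumption which makes the coupling of Hobson and Klimmek~\cite{HK}
available, he finds a martingale of least expected total variation and a sub-hedge.
Some later work bears on this second problem. For two marginals, Jourdain and
Margheriti~\cite{JM} proved that the least value of $\E|Y-X|$ over martingale couplings
is at most twice the Wasserstein distance, and Beiglb\"ock et al~\cite{BLO} proved dual
attainment. For a continuum of marginals, but with no martingale constraint, Abedi et
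al~\cite{ALS} identified the least expected variation with the Wasserstein length.

We work by discretising time and concatenating the sunset couplings of Beiglb\"ock and
Juillet~\cite{BJ2}. The danger in any such scheme is that small jumps accumulate into a
Brownian component. Our key estimate, (\ref{eq:key}) below, shows that for this
coupling they do so only to the extent that the marginals make it unavoidable.

We obtain four results. First, Theorem~\ref{thm:main}, our main theorem, gives for
arbitrary right-continuous marginals a consistent strong Markov martingale whose
continuous part is as small as possible. It is pure-jump exactly when the time
derivative of $C$ is lower semicontinuous in $x$, in the sense of
Definition~\ref{def:sc}. This can fail even for positive densities which are smooth in
$x$. Second, the same martingale minimises $\E\sum|\Delta X|^p$, up to a factor
depending only on $p$, for all $p\in(1,2)$ at once (Theorem~\ref{thm:p}). Third, for
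$p\in[0,1]$ we identify the least expected $p$-variation and compare it, with sharp
constants, to a length which involves no martingale constraint. For $p=1$ we obtain an
optimal sub-hedge (Theorems~\ref{thm:primal} and~\ref{thm:dual}). Fourth, we extend
Hobson's piecewise constant martingales to all families of finite length in the total
variation norm, a condition which is necessary if the number of jumps is to be
integrable (Theorem~\ref{thm:step}). We also show that his fake Brownian motion is the
only Markov one of least expected total variation.

Some questions are left open. For $1<p<2$ we do not find the exact minimum. We prove
that the minimiser of total variation can be taken to be Markov only in the setting of
Section~\ref{sec:step}. Our criteria for variation concern finiteness in expectation,
and not almost sure finiteness.

\section{Construction of a pure-jump mimicking process}

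\subsection{Set-up, a necessary condition and examples}

Throughout, $(\mu_t)_{0\le t\le T}$ is a {\em peacock}, by which we mean a weakly
right-continuous family of probability measures on $\R$, with finite first moments,
which increases in convex order. Such a family is uniformly integrable. Continuous-time
martingales are c\`adl\`ag, and filtrations satisfy the usual conditions. For $s<t$ the
function
\[ Q_{s,t}(x)=C(t,x)-C(s,x) \]
is continuous, non-negative and vanishes at $\pm\infty$. As $C$ is non-decreasing and
right-continuous in $t$, we may define a measure on $(0,T]\times\R$ by
$\sC(dt,dx)=C(dt,x)\,dx$.

For a martingale $Y$ with continuous martingale part $Y^c$, define measures
\[ A^Y=\frac12\,\E\int_0^T\delta_{(t,Y_t)}\,d\langle Y^c\rangle_t,\qquad
   J^Y=\E\sum_{t:\,\Delta Y_t\ne0}\delta_{(t,Y_{t-},Y_t)}. \]
Thus $Y$ is pure-jump if and only if $A^Y=0$. Put $h(x,y,z)=|y-z|$ if $z$ lies strictly
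between $x$ and $y$, and $h(x,y,z)=0$ otherwise. Taylor's formula reads
$f(y)-f(x)-f'(x)(y-x)=\int f''(z)h(x,y,z)\,dz$.

Let $k(x,z)\ge0$ be bounded and continuous with $\sup_x\int k(x,z)dz<\infty$, and let
$c(x,y)=\int k(x,z)h(x,y,z)\,dz$. Then $c(x,\cdot)$ is Lipschitz, uniformly in $x$, and
has second derivative $k(x,\cdot)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
\E\,c(Y_s,Y_t)=\E\Big[\frac12\int_s^tk(Y_s,Y_v)\,d\langle Y^c\rangle_v
 +\sum_{s<v\le t}\int k(Y_s,z)h(Y_{v-},Y_v,z)\,dz\Big].
\end{equation}
To justify this, localise the stochastic integral, and use uniform integrability on the
left and monotone convergence on the right.

\begin{defn}\label{def:sc}
A measure on $(0,T]\times\R$ is {\em semicontinuous} if it can be written as
$Q_t(x)\,\ell(dt)\,dx$, where $\ell$ is a finite measure, $Q$ is a Borel function with
values in $[0,\infty]$, and each $Q_t(\cdot)$ is lower semicontinuous.
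\end{defn}

\begin{lem}\label{lem:dec}
If $Y$ is a consistent martingale then $\sC=A^Y+B^Y$, where
\[ B^Y(dt,dz)=dz\int_{x,y}h(x,y,z)\,J^Y(dt,dx,dy), \]
and $B^Y$ is semicontinuous.
\end{lem}

\begin{proof}
If $k(x,z)=w(z)$, the left side of (\ref{eq:ito}) is $\int wQ_{s,t}\,dz$. This gives
the decomposition. It also shows that $m(x,y)=\int e^{-|z|}h(x,y,z)dz$, which is
positive for $x\ne y$, is $J^Y$-integrable. Disintegrating the finite measure $mJ^Y$,
we write $J^Y=\ell(dt)J_t(dx,dy)$ with $\ell$ finite. Since $h$ is lower semicontinuous
in $z$, so is $\int h(x,y,z)J_t(dx,dy)$, by Fatou's lemma.
\end{proof}

Next we measure the failure of semicontinuity using only increments of call prices.
For a Borel function $f\ge0$ and $r>0$ let
$f^{[r]}(z)=\operatorname{ess\,inf}_{|y-z|<r}f(y)$. For jointly measurable
$f_\xi\ge0$ and $\sigma$-finite $\sigma$, Fubini's theorem gives
\begin{equation}\label{eq:super}
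\Big(\int f_\xi\,\sigma(d\xi)\Big)^{[r]}\ge\int f_\xi^{[r]}\,\sigma(d\xi).
\end{equation}
A {\em weight} is a continuous function $w:\R\to[0,1]$. Set
\[ \omega_{s,t}(w,r)=\sup\sum_i\int w(z)
   \big(Q_{t_{i-1},t_i}-Q^{[r]}_{t_{i-1},t_i}\big)(z)\,dz, \]
where the supremum is over finite partitions $(t_i)$ of $[s,t]$. This is non-decreasing
in $r$, and superadditive over adjacent time intervals.

\begin{lem}\label{lem:lower}
If $B\le\sC$ is semicontinuous and the weight $w$ has compact support, then
$\omega_{s,t}(w,0+)\le\int_{(s,t]\times\R}w\,d(\sC-B)$.
\end{lem}

\begin{proof}
Let $B=Q_v(z)\ell(dv)dz$. By (\ref{eq:super}),
$Q^{[r]}_{a,b}\ge\int_{(a,b]}Q_v^{[r]}\ell(dv)$ for all $a<b$, and so
\[ \omega_{s,t}(w,r)\le\int wQ_{s,t}\,dz-\int_{(s,t]}\int wQ_v^{[r]}\,dz\,\ell(dv). \]
As $r\downarrow0$, $Q_v^{[r]}$ increases to a limit which is at least $Q_v$, by lower
semicontinuity. Now use monotone convergence.
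\end{proof}

\begin{eg}
Suppose $C$ is continuous and $\partial_tC$ exists and is continuous for $0<t<T$. Then
$\sC$ is semicontinuous. Hence parts (a) and (b) of \cite[Assumption 2.2]{Hob} will
suffice for a pure-jump Markov solution, without parts (c)--(e). The family
$\mu_t=\frac12(\delta_{-t}+\delta_t)$, which lies outside the scope of~\cite{Hob}, is
also covered, with $\ell(dt)=dt$ and $Q_t=\frac12\one_{(-t,t)}$.
\end{eg}

\begin{eg}[Marginals which forbid jumps]
Let $\phi$ be a smooth weight supported in $[0,1]$ with $\int\phi>1/2$. For $j\ge1$ let
$f_j$ be a smooth $1$-periodic weight, equal to $1$ near $0$, with mean
$m_j\le2^{-j-1}$. Put
\[ Q^k_t(x)=\phi(x)\prod_{j\le k}\big(1-f_j(jx+n_jt)\big),\qquad
   H^k(t,x)=\int_0^tQ^k_s(x)\,ds. \]
Integration by parts in $s$ shows that, for fixed $n_1,\dots,n_{k-1}$, each
$x$-derivative of $H^k-(1-m_k)H^{k-1}$ is uniformly $O(1/n_k)$. Choose $n_k$ so that
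those of order $0,\dots,k$ are bounded by $2^{-k}$. Dividing by
$\prod_{j\le k}(1-m_j)\ge1/2$ and telescoping, we see that $H^k$ and all its
$x$-derivatives converge uniformly. The limit is $H=\int_0^tQ_s\,ds$, where
$Q=\lim Q^k$ and $\int Q_t\,dx\ge\int\phi-\sum m_j>0$.

Let $C_0$ be the call function of the standard Gaussian law. For small $\epsilon>0$,
$C=C_0+\epsilon H$ defines a non-constant peacock whose densities are positive, jointly
continuous and smooth in $x$. The measure $\sC$ vanishes on an open set all of whose
time sections are dense. A non-negative lower semicontinuous function which vanishes
almost everywhere on a dense open set is zero. So Lemma~\ref{lem:dec} gives $B^Y=0$,
and {\em every} consistent martingale $Y$ is continuous.
\end{eg}

\subsection{A martingale transport with few small jumps}

Let $\mu,\nu$ be probability measures which increase in convex order, with call
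functions $C_\mu,C_\nu$, and let $Q=C_\nu-C_\mu$. For a bounded open interval $I=(a,b)$
put
\[ G_I(x,z)=\frac{(x\wedge z-a)(b-x\vee z)}{b-a}\,\one_{\{x,z\in I\}},\qquad
   G_I\mu(z)=\int G_I(x,z)\,\mu(dx), \]
and let $G_\emptyset=0$. On $I$, the function $G_I\mu$ is the chord of $C_\mu$ over $I$
minus $C_\mu$. Also, if $Y$ has values in $\{a,b\}$ and mean $x\in I$, then
$\E(Y-z)^+-(x-z)^+=G_I(x,z)$, and this equals $\E\,h(x,Y,z)$ for $z\ne x$.

For $u\in[0,1]$ let $f_u=C_\nu-uC_\mu$, with greatest convex minorant $f_u^c$. Then
\begin{equation}\label{eq:Psi}
\Psi_u(z):=f_u(z)-f_u^c(z)=\sup_I\big\{uG_I\mu(z)-G_I\nu(z)\big\}.
\end{equation}
The set $\{(u,z):\Psi_u(z)>0\}$ is open, and its sections increase with $u$. Let
$I_u(z)$ be the component of $\{\Psi_u>0\}$ containing $z$, or the empty set if
$\Psi_u(z)=0$. The function $f_u^c$ is affine on each component.

For $u<1$ the components are bounded. Indeed, $0\le(1-u)C_\mu\le f_u^c\le f_u$, and
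$f_u\to0$ at $+\infty$. On a component which is unbounded above we would therefore have
$f_u^c=C_\mu=0$. It would have a finite left endpoint $a$, with $C_\nu(a)=f_u(a)=0$.
But then $f_u=0$ on $[a,\infty)$, a contradiction. The other side follows by reflection
in (\ref{eq:Psi}).

The transport is as follows. Take $X\sim\mu$ and an independent uniform variable $U$ on
$(0,1)$, and let $I=I_U(X)$. If $I$ is empty let $Y=X$. Otherwise let $Y$ be one of the
endpoints of $I$, with conditional mean $X$. This is the sunset coupling of~\cite{BJ2},
written using the convex hull description of shadows due to Beiglb\"ock et
al~\cite{BHN}. Parts (a) and (b) below are known, and we include their short proofs.

\begin{prop}\label{prop:sun}
\begin{enumerate}
\item[(a)] $\E\,G_I(X,z)=Q(z)$ for all $z$, and $Y\sim\nu$.
\item[(b)] The transition kernel maps $1$-Lipschitz functions to $1$-Lipschitz
functions.
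\item[(c)] For all $z$ and all $r>0$,
\begin{equation}\label{eq:key}
\E\big[G_I(X,z);\,|I|\le r\big]\le Q(z)-Q^{[r]}(z).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{eq:Psi}), $u\mapsto\Psi_u(z)$ is convex and lower semicontinuous, hence
continuous on $[0,1]$. We have $\Psi_0=0$ and $\Psi_1=Q$. For $u<1$ the supremum is
attained at $I_u(z)$, so $G_{I_u(z)}\mu(z)$ is a subgradient at $u$. Since
$G_{I_u(x)}(x,z)=G_{I_u(z)}(x,z)$, it follows that
\begin{equation}\label{eq:env}
\E\big[G_I(X,z);\,U\le v\big]=\int_0^vG_{I_u(z)}\mu(z)\,du=\Psi_v(z).
\end{equation}
Taking $v=1$ gives $\E(Y-z)^+=C_\nu(z)$, and (a) follows.

Given $U=u$, the kernel replaces a function by its chord over each component of
$\{\Psi_u>0\}$. This does not increase the Lipschitz constant, which proves (b).

The set of $v<1$ with $|I_v(z)|\le r$ is an interval starting at $0$. For such $v$,
either $\Psi_v(z)=0$ or, with $I'=I_v(z)$,
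\[ \Psi_v(z)=vG_{I'}\mu(z)-G_{I'}\nu(z)\le G_{I'}\mu(z)-G_{I'}\nu(z). \]
The right side is $Q(z)$ minus the value at $z$ of the chord of $Q$ over $I'$. Both
endpoints of $I'$ are within $r$ of $z$, so this value is at least $Q^{[r]}(z)$. Now
(c) follows from (\ref{eq:env}).
\end{proof}

\subsection{The construction}

Let $(P_n)$ be nested partitions of $[0,T]$ whose union $\bbD$ is dense. The next lemma
is standard.

\begin{lem}\label{lem:compact}
Let $X^n$ be martingales indexed by $P_n$ with $X^n_t\sim\mu_t$. Along a subsequence,
their finite-dimensional distributions on $\bbD$ converge to those of a consistent
martingale $X$.
\end{lem}

\begin{proof}
Tightness and a diagonal argument give a limit $(\hat X_t)_{t\in\bbD}$, which is a
martingale by uniform integrability. Let $X$ be its process of right limits, with
$X_T=\hat X_T$, in the usual augmentation of its own filtration. Then $X_t\sim\mu_t$ by
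right-continuity of the peacock. For $t\in\bbD$ the variables $X_t$ and
$\hat X_t=\E[X_t|\hat X_t]$ have the same law. They are therefore equal, by the strict
Jensen inequality for $\sqrt{1+x^2}$.
\end{proof}

In this section and the next, $X^n$ is the Markov chain which passes between the
marginals at consecutive points $t_i$ of $P_n$ by the transport of
Proposition~\ref{prop:sun}, and $X$ is any limit given by Lemma~\ref{lem:compact}.

To detect small movements, fix a continuous $\chi$ with
$\one_{[-1/2,1/2]}\le\chi\le\one_{[-1,1]}$. Given a weight $w$ and $\delta>0$, let
\[ k(x,z)=w(z)\chi\big((z-x)/\delta\big),\qquad c(x,y)=\int k(x,z)h(x,y,z)\,dz. \]
Let $I_i$ be the interval used in step $i$ of $X^n$, and let
$\Gamma_i(z)=G_{I_i}(X^n_{t_{i-1}},z)$. For $s<t$ in $P_n$, (\ref{eq:ito}) becomes
\begin{equation}\label{eq:chain}
\E\,c(X^n_s,X^n_t)=\sum_{s<t_i\le t}\E\int k(X^n_s,z)\Gamma_i(z)\,dz.
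\end{equation}

\begin{lem}\label{lem:limit}
Suppose that (\ref{eq:chain}) is at most $b(s,t)$ for all $n$ and all $s<t$ in $P_n$,
where $b$ is superadditive over adjacent intervals. Then for $s<t$ in $\bbD$,
\[ \int_{(s,t]\times\R}w\,dA^X+\E\sum_{s<v\le t}c(X_{v-},X_v)\le b(s,t). \]
\end{lem}

\begin{proof}
As $c$ is continuous and non-negative, $\E\,c(X_s,X_t)\le b(s,t)$ for all $s<t$ in
$\bbD$. Sum these bounds over the intervals of $P_m$ in $[s,t]$, and apply
(\ref{eq:ito}) to each term. If $[v]$ is the last point of $P_m$ strictly before $v$,
we obtain
\[ \E\Big[\frac12\int_s^tk(X_{[v]},X_v)\,d\langle X^c\rangle_v
 +\sum_{s<v\le t}\int k(X_{[v]},z)h(X_{v-},X_v,z)\,dz\Big]\le b(s,t). \]
As $m\to\infty$ we have $X_{[v]}\to X_{v-}$, and $k(X_{v-},X_v)=w(X_v)$ for all but
countably many $v$. Apply Fatou's lemma.
\end{proof}

\begin{thm}\label{thm:main}
For every peacock, $X$ is a consistent strong Markov martingale, and $\sC-A^X$ is the
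largest semicontinuous measure below $\sC$. In particular $A^X\le A^Y$ for every
consistent martingale $Y$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a consistent pure-jump martingale;
\item[(b)] the strong Markov martingale $X$ is pure-jump;
\item[(c)] $\sC$ is semicontinuous;
\item[(d)] $\omega_{0,T}(w,0+)=0$ for every weight $w$ of compact support.
\end{enumerate}
\end{thm}

\begin{proof}
For the Markov property we use the argument of Kellerer and Lowther. Let $f$ be bounded
and $1$-Lipschitz, and let $s\le t$ be in $\bbD$. By Proposition~\ref{prop:sun}(b), the
conditional expectation of $f(X^n_t)$ given the past at $s$ is a $1$-Lipschitz function
of $X^n_s$, bounded by $\sup|f|$. By the Arzel\`a--Ascoli theorem there is a
$1$-Lipschitz $g_s$ with $\E[f(X_t)|X_v,v\le s]=g_s(X_s)$. Let $\tau$ be a stopping
time, and on $\{\tau<t\}$ let $\tau_n$ be the first point of $P_n$ strictly after
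$\tau$. On this event, once $t\in P_n$,
\[ \E[f(X_t)|\sF_\tau]=\E[g_{\tau_n}(X_{\tau_n})|\sF_\tau]. \]
This differs from $g_{\tau_n}(X_\tau)$ by at most
$\E[\,|X_{\tau_n}-X_\tau|\,|\sF_\tau]$, which tends to zero in $L^1$. Hence
$\E[f(X_{t\vee\tau})|\sF_\tau]$ is a function of $(\tau,X_\tau)$. This extends to all
$t$ by right-continuity and to bounded Borel $f$ by a monotone class argument. So $X$
is strong Markov.

Now let $w$ be supported in $[-R,R]$ and fix $r>0$. By (\ref{eq:key}), the steps with
$|I_i|\le r$ contribute at most $\omega_{s,t}(w,r)$ to (\ref{eq:chain}). Suppose
$|I_i|>r$ and $z\in I_i\cap[-R,R]$. The function $\Gamma_i$ is non-negative and concave
on $I_i\cap[z-r,z+r]$, an interval of length at least $r$. Therefore
\[ \Gamma_i(z)\le\frac2r\int_{-R-r}^{R+r}\Gamma_i(y)\,dy. \]
Since $\int k(x,z)dz\le2\delta$ and $\E\,\Gamma_i=Q_{t_{i-1},t_i}$,
Lemma~\ref{lem:limit} applies with
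\[ b(s,t)=\omega_{s,t}(w,r)+\frac{4\delta}{r}\int_{-R-r}^{R+r}Q_{s,t}(y)\,dy. \]
Letting $\delta\downarrow0$ and then $r\downarrow0$, we find that for $s<t$ in $\bbD$
\begin{equation}\label{eq:upper}
\int_{(s,t]\times\R}w\,dA^X\le\omega_{s,t}(w,0+).
\end{equation}

Together with Lemma~\ref{lem:lower}, this gives $A^X\le\sC-B$ for every semicontinuous
$B\le\sC$. By Lemma~\ref{lem:dec}, $\sC-A^Y$ is such a measure for every consistent
$Y$, including $Y=X$. This proves the assertions about $A^X$. Finally, (a) implies (c)
by Lemma~\ref{lem:dec}, (c) implies (d) by Lemma~\ref{lem:lower}, (d) implies (b) by
(\ref{eq:upper}), and (b) implies (a) trivially.
\end{proof}

\section{Extension to $p$-variation for $1<p<2$}

The rate at which $\omega$ decays determines the least possible jump activity. Write
$\omega(r)=\omega_{0,T}(1,r)$ and
\[ \Omega_p=(2-p)\int_0^\infty\omega(r)\,r^{p-3}\,dr. \]

\begin{thm}\label{thm:p}
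Let $1<p<2$. Every consistent pure-jump martingale $Y$ satisfies
$\E\sum_t|\Delta Y_t|^p\ge\frac{p-1}{2}\,\Omega_p$. If $\Omega_p<\infty$ then $X$ is
pure-jump and $\E\sum_t|\Delta X_t|^p\le\frac{16}{p-1}\,\Omega_p$.
\end{thm}

\begin{proof}
If $Y$ is pure-jump then $Q_{s,t}=\E\sum_{s<v\le t}h(Y_{v-},Y_v,\cdot)$ almost
everywhere. For $f=h(x,y,\cdot)$ and $d=|y-x|$ we have
\[ \int(f-f^{[r]})\,dz=\tfrac12d^2-\tfrac12\big((d-2r)^+\big)^2\le\min(d^2/2,\,2rd). \]
Hence (\ref{eq:super}) gives $\omega(r)\le\E\sum\min(|\Delta Y|^2/2,\,2r|\Delta Y|)$.
The lower bound follows, because
\[ (2-p)\int_0^\infty\min(d^2/2,\,2rd)\,r^{p-3}dr=\frac{2\cdot4^{1-p}}{p-1}\,d^p. \]

For the upper bound take $w=1$. The graph of $\Gamma_i$ is a triangle with base $I_i$,
so for every $x$
\[ \int k(x,z)\Gamma_i(z)dz\le\min\Big(1,\frac{4\delta}{|I_i|}\Big)\int\Gamma_i\,dz
 =4\delta\int_{4\delta}^\infty\one_{\{|I_i|\le r\}}\frac{dr}{r^2}\int\Gamma_i\,dz. \]
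By (\ref{eq:key}), Lemma~\ref{lem:limit} applies with
$b(s,t)=4\delta\int_{4\delta}^\infty\omega_{s,t}(1,r)r^{-2}dr$. As $c(x,y)=(y-x)^2/2$
for $|y-x|\le\delta/2$, we obtain
\[ \frac12\E\Big[\langle X^c\rangle_T+\sum_t|\Delta X_t|^2
 \one_{\{|\Delta X_t|\le\delta/2\}}\Big]
 \le4\delta\int_{4\delta}^\infty\frac{\omega(r)}{r^2}\,dr. \]
Multiply by $(2-p)\delta^{p-3}$ and integrate over $\delta>0$. The right side gives
$4^{2-p}\Omega_p/(p-1)$. If this is finite then $X^c=0$, and the left side gives
$2^{p-3}\E\sum|\Delta X|^p$. It remains to note that $2^{7-3p}\le16$.
\end{proof}

\begin{rem}
Define the $p$-variation of a path by $\sV_p(Y)=\sup\sum_i|Y_{t_i}-Y_{t_{i-1}}|^p$,
with the supremum over partitions of $[0,T]$. For $1<p<2$ a martingale of finite
$p$-variation is pure-jump, and pure-jump martingales satisfy
$\E\sum|\Delta Y|^p\le\E\,\sV_p(Y)\le c_p\,\E\sum|\Delta Y|^p$ with $c_p$ depending
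only on $p$ (L\'epingle~\cite{Lep}). So a consistent martingale of finite expected
$p$-variation exists if and only if $\Omega_p<\infty$.
\end{rem}

\section{Minimising the expected variation for $0\le p\le1$}

Let $0\le p\le1$, with the convention $|x|^0=\one_{\{x\ne0\}}$. Then $\sV_1$ is the
total variation. The quantity $\sV_0$ is the number of jumps of a piecewise constant
path, and is infinite for any other c\`adl\`ag path.

\subsection{The problem for a fixed pair of marginals}

For finite measures $\mu,\nu$ which increase in convex order let $\sM(\mu,\nu)$ be the
set of martingale couplings. Let $M_p(\mu,\nu)$ be the minimum of $\int|y-x|^pd\pi$
over $\sM(\mu,\nu)$, and $W_p(\mu,\nu)$ the minimum over all couplings. Both satisfy
the triangle inequality, by composition of kernels. Put
\[ K_p=\sup_{u>0}\frac{u+u^p}{1+u},\qquad\mbox{so that } K_0=1,\quad K_1=2. \]

For $p=1$ the inequality below is due to Jourdain and Margheriti~\cite{JM}. Our proof
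is by duality. The reduction to a single function $\psi$ appears in~\cite{HK,GKL}, and
the normalisation is close to that of~\cite{BLO}.

\begin{prop}\label{prop:one}
We have $W_p\le M_p\le K_pW_p$. Moreover $M_1(\mu,\nu)=\sup\int\psi\,d(\nu-\mu)$, where
the supremum is over smooth compactly supported $\psi$ for which there is a Borel
$\theta:\R\to[-1,1]$ satisfying, with $p=1$,
\begin{equation}\label{eq:adm}
\psi(y)\le\psi(x)+\theta(x)(y-x)+|y-x|^p\qquad\mbox{for all }x,y.
\end{equation}
\end{prop}

\begin{proof}
Leaving the common mass in place shows that $M_0=W_0=(\mu-\nu)^+(\R)$. Let $p>0$ and
$\epsilon>0$. By the duality theorem of Beiglb\"ock et al \cite[Theorem 1 and the
discussion following it]{BHP}, there are piecewise linear $u_1,u_2$ with finitely many
pieces, and a bounded $\theta_0$, such that
$\int u_2\,d\nu-\int u_1\,d\mu>M_p-\epsilon$ and
\[ u_2(y)\le u_1(x)+\theta_0(x)(y-x)+|y-x|^p=:v_x(y)\qquad\mbox{for all }x,y. \]
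Let $\psi_1=\inf_xv_x$, so that $u_2\le\psi_1\le u_1$. We have
$v_x(y)\le v_x(z)+\theta_0(x)(y-z)+|y-z|^p$. Passing to a limit along a sequence of $x$
for which $v_x(z)\to\psi_1(z)$, we see that $\psi_1$ satisfies (\ref{eq:adm}) with a
bounded $\theta$. In particular it is continuous.

Property (\ref{eq:adm}), for some $\theta$, holds for concave functions and is
preserved by finite minima. It therefore holds for
$\psi_2(y)=\min(\psi_1(y),R-\Lambda|y|)$. Take $\Lambda$ so large that
$\psi_2(y)=R-\Lambda|y|$ for large $|y|$, and then $R$ so large that
$\int\psi_2\,d(\nu-\mu)>M_p-\epsilon$. Let $\psi$ be $\psi_2$ minus its least concave
majorant. Then $\psi\le0$, $\psi$ has compact support, and
$\int\psi\,d(\nu-\mu)>M_p-\epsilon$ by the convex order.

We claim that $\psi(y)-\psi(x)\le K_p|y-x|^p$. This is clear if $\psi(x)=0$. Otherwise
let $(a,b)$ be the component of $\{\psi<0\}$ containing $x$. The majorant is affine on
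$[a,b]$, so (\ref{eq:adm}) holds at $x$ for all $y\in[a,b]$, with some slope $\theta$.
By symmetry we may assume $y>x$, and since $\psi(y)\le\psi(b)$ we may assume $y\le b$.
Put $u=x-a$, $v=y-x$ and $d=\psi(y)-\psi(x)\le\psi(a)-\psi(x)$. Then
\[ d\le-\theta u+u^p,\qquad d\le\theta v+v^p. \]
Eliminating $\theta$ gives $d\le(vu^p+uv^p)/(u+v)\le K_pv^p$. This proves the claim,
and hence $M_p\le K_pW_p$.

Let $p=1$. If $\psi(x)=0$ then (\ref{eq:adm}) holds with $\theta=0$. Otherwise the
inequalities at $y=a$ and $y=b$ force $|\theta|<1$. The right side of (\ref{eq:adm}) is
then non-negative outside $[a,b]$, so (\ref{eq:adm}) holds for all $y$. The least
feasible slope in $[-1,1]$ is a Borel function of $x$. Mollifying both $\psi$ and
$\theta$ preserves (\ref{eq:adm}). Thus the supremum is at least $M_1$. The reverse
inequality follows on integrating (\ref{eq:adm}).
\end{proof}

\subsection{The primal approach}

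Taking suprema over partitions of $[0,T]$, define
\[ L_p=\sup\sum_iW_p(\mu_{t_{i-1}},\mu_{t_i}),\qquad
   V_p=\sup\sum_iM_p(\mu_{t_{i-1}},\mu_{t_i}). \]
For example, if the distribution functions $F(t,x)$ are absolutely continuous in $t$,
then $L_1=\iint|\partial_tF|\,dx\,dt$.

\begin{thm}\label{thm:primal}
For every peacock and $0\le p\le1$, the infimum of $\E\,\sV_p(Y)$ over consistent
martingales is attained and equals $V_p$. Further,
\[ L_p\le V_p\le K_pL_p, \]
and neither constant can be improved. In particular, there is a consistent martingale
of finite expected total variation if and only if $L_1<\infty$.
\end{thm}

\begin{proof}
Clearly $\E\,\sV_p(Y)\ge V_p$. The sums defining $V_p$ increase under refinement.
Concatenate optimal couplings along $P_n$, and let $Y$ be a limit from
Lemma~\ref{lem:compact}. By subadditivity and lower semicontinuity of $|x|^p$, the
expected $p$-variation of $Y$ along any $P_m$ is at most $V_p$. By right-continuity the
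variations along $P_m$ increase to $\sV_p(Y)$. So $Y$ is a minimiser.

The bounds follow from Proposition~\ref{prop:one}. For sharpness we use two-point laws,
as in~\cite{JM}. Let $a\ge0$, and let $\mu_t$ be uniform on $\{\pm a\}$ for $t<T$ and
on $\{\pm(a+1)\}$ for $t=T$. Then $L_p=1$ and $V_p=(u+u^p)/(1+u)$ with $u=2a+1$. This
equals $1$ at $u=1$, and its supremum over $u\ge1$ is $K_p$.
\end{proof}

\subsection{The dual problem and a pathwise sub-hedge}

The sub-hedge in~\cite{Hob} uses a function $\psi(t,x)$ which is differentiable in $t$.
To avoid regularity assumptions we work with its space derivative. Let $g(t,x)$ be
bounded and Borel, let $Z$ be a c\`adl\`ag path of finite variation, and let
$\tilde Z=Z-\sum\Delta Z$. Define
\[ S_g(Z)=\int_0^Tg(t,Z_t)\,d\tilde Z_t+\sum_t\int_{Z_{t-}}^{Z_t}g(t,x)\,dx. \]
If $g=\one_{(s,t]}\psi'$ with $\psi\in C^1$, then $S_g(Z)=\psi(Z_t)-\psi(Z_s)$, the
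payoff of a calendar spread. If $Y$ is a consistent martingale of integrable variation,
then $\E S_g(Y)=\int g\,d\Phi$ for a finite signed measure $\Phi$ on $(0,T]\times\R$.
Calendar spreads determine $\Phi$, so it depends only on the marginals. In this sense
$S_g$ is a vanilla position with price $\int g\,d\Phi$.

Call a pair $(g,\theta)$ of Borel functions a {\em sub-hedge} if $|\theta|\le1$,
$|g-\theta|\le1$ and
\begin{equation}\label{eq:sub}
\int_x^yg(t,z)\,dz\le\theta(t,x)(y-x)+|y-x|\qquad\mbox{for all }t,x,y.
\end{equation}

\begin{thm}\label{thm:dual}
For every sub-hedge and every c\`adl\`ag path $Z$ of finite variation,
\begin{equation}\label{eq:path}
\sV_1(Z)\ge S_g(Z)-\int_{(0,T]}\theta(t,Z_{t-})\,dZ_t.
\end{equation}
If $L_1<\infty$, there is a sub-hedge with $\int g\,d\Phi=V_1$. For this sub-hedge,
equality holds in (\ref{eq:path}) almost surely under every minimiser.
\end{thm}

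\begin{proof}
To obtain (\ref{eq:path}), apply $|g-\theta|\le1$ to the continuous part of $Z$ and
(\ref{eq:sub}) to each jump. Under a martingale of integrable variation the last
integral in (\ref{eq:path}) has mean zero. Hence $\int g\,d\Phi\le V_1$ for every
sub-hedge, and the final assertion follows once this bound is attained.

A smooth pair in Proposition~\ref{prop:one} has $|\psi'-\theta|\le1$, as we see by
letting $y\to x$. Using one such pair on each interval of a partition, we obtain
sub-hedges $(g_n,\theta_n)$ with $\int g_n\,d\Phi\to V_1$. Let $\ell$ be the time
marginal of $|\Phi|$, and let $\sigma=|\Phi|+\ell(dt)e^{-|x|}dx$. The $g_n$ are bounded
in $L^2(\sigma)$, and sub-hedges form a convex set. After passing to convex
combinations of tails, and to a subsequence, we may assume that $g_n$ converges
$\sigma$-almost everywhere.

For $t$ outside an $\ell$-null Borel set, $g_n(t,\cdot)$ converges Lebesgue-almost
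everywhere. For these $t$ put $g=\limsup g_n$ and $\theta=\limsup\theta_n$. For the
remaining $t$ put $g=\theta=0$. The bounds on $|\theta|$ and $|g-\theta|$ persist. So
does (\ref{eq:sub}): use bounded convergence along a subsequence for which
$\theta_n(t,x)\to\theta(t,x)$. Finally, $g_n\to g$ almost everywhere for $|\Phi|$, and
so $\int g\,d\Phi=V_1$.
\end{proof}

\section{Piecewise constant martingales}\label{sec:step}

By Theorem~\ref{thm:primal}, there is a consistent piecewise constant martingale with
an integrable number of jumps if and only if $L_0<\infty$. We now assume this.

\subsection{Markov solutions with no bound on the jump rate}

Let $\alpha,\beta$ be finite measures which increase in convex order. A {\em flow} from
$\alpha$ to $\beta$ is a finite measure $\pi=\pi_1(dx)\pi^x(dy)$ on $\{x\ne y\}$ such
that $\pi^x$ has mean $x$ and
\begin{equation}\label{eq:flow}
\int h(x,y,z)\,\pi(dx,dy)=C_\beta(z)-C_\alpha(z)\qquad\mbox{for almost all }z.
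\end{equation}
The next lemma is a variant of the filling scheme; see Rost~\cite{Rost}.

\begin{lem}\label{lem:route}
Given a flow $\pi$, there is a Markov chain $Z$, started with the measure $\alpha$ and
stopped at a finite time $N$, which is a uniformly integrable martingale with
$Z_N\sim\beta$ and $\E\sum_{1\le j\le N}\delta_{(Z_{j-1},Z_j)}=\pi$.
\end{lem}

\begin{proof}
Let $\pi_2$ be the second marginal. Integrating (\ref{eq:flow}) against $f''$, for
$f\in C_c^2$, gives $\alpha+\pi_2=\beta+\pi_1=:m$. At $x$, let the chain stop with
probability $(d\beta/dm)(x)$, and otherwise move according to $\pi^x$. By induction its
occupation measure up to step $n$ is at most $m$. So $N$ is finite, the mean measure
$\tilde\pi$ of the moves is at most $\pi$, and the law of $Z_N$ is at most $\beta$,
hence equal to it. For almost all $z$,
\[ \E|Z_{n\wedge N}-z|\ \uparrow\ \int|x-z|\,d\alpha+2\int h(x,y,z)\,d\tilde\pi
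 \le\int|y-z|\,d\beta. \]
Thus $Z_{n\wedge N}$ is dominated by $\beta$ in convex order, and is uniformly
integrable. The last inequality is then an equality, which forces $\tilde\pi=\pi$.
\end{proof}

Call a measure $J$ on $(0,T]\times\{x\ne y\}$ a {\em jump plan} if it has mass $L_0$
and if, for all $s<t$, the measure $J_{s,t}=J((s,t]\times\cdot)$ is a flow from $\mu_s$
to $\mu_t$. In the setting of \cite[Theorem 2.1]{Hob}, each measurable family
$\pi_t\in\sM(\gamma_t,\lambda_t)$ gives a jump plan $\pi_t\,dt$; the mass is $L_0$
because $\gamma_t\perp\lambda_t$.

If $Y$ is a consistent martingale with $\E\,\sV_0(Y)=L_0$, then $J^Y$ is a jump plan.
Indeed, (\ref{eq:flow}) follows from Lemma~\ref{lem:dec}. Integrating it against
$e^{-|z|}$ shows that the conditional laws have finite first moments. They have mean
$x$ because $\int_s^t\one_E(Y_{v-})dY_v$ has mean zero whenever its variation is
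integrable. So jump plans always exist.

\begin{thm}\label{thm:step}
Suppose $L_0<\infty$. For every jump plan $J$ there is a consistent piecewise constant
Markov martingale $Y$ with $J^Y=J$, and its law is unique.
\end{thm}

\begin{proof}
For a partition $P=(t_i)$ put $J_i=J_{t_{i-1},t_i}$ and
$\epsilon(P)=L_0-\sum_iW_0(\mu_{t_{i-1}},\mu_{t_i})$. Then $\epsilon(P)\downarrow0$
along the directed set of partitions. Running the chains of Lemma~\ref{lem:route} for
the flows $J_i$ one after another gives a Markov martingale $Y^P$ indexed by $P$.

Let $Z$ be either $Y^{P'}$ with $P'\supseteq P$, or a consistent piecewise constant
martingale with $J^Z=J$. Let $N_i$ be its number of moves in $(t_{i-1},t_i]$, where in
the first case we count all moves of the underlying chains. These moves have mean
measure $J_i$, and $\Prob(N_i\ge1)\ge W_0(\mu_{t_{i-1}},\mu_{t_i})$. Hence
$\sum_i\E(N_i-1)^+\le\epsilon(P)$. Let $\kappa_i$ be the off-diagonal part of the law
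of $(Z_{t_{i-1}},Z_{t_i})$. The event $\{N_i\le1\}$ contributes equally to $\kappa_i$
and to $J_i$. So, in total variation norm,
\begin{equation}\label{eq:tv}
\sum_i\|\kappa_i-J_i\|\le\sum_i\E[N_i+1;\,N_i\ge2]\le3\epsilon(P).
\end{equation}
The diagonal part is determined by $\kappa_i$ and $\mu_{t_{i-1}}$. For two such
processes, the distances between the laws of consecutive pairs therefore sum to at most
$12\epsilon(P)$. If both are Markov, then replacing one transition at a time shows that
their laws on $P$ are within $12\epsilon(P)$. This proves uniqueness.

It also shows that the finite-dimensional distributions of $Y^P$ converge in total
variation. The same replacement argument shows that such convergence preserves the
Markov property. The limit is a Markov martingale with marginals $\mu_t$, and as in
Lemma~\ref{lem:compact} it has a c\`adl\`ag modification $Y$. It inherits the bound
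$\sum_i\|\kappa_i-J_i\|\le3\epsilon(P)$, so $\E\,\sV_0(Y)=L_0$. Now (\ref{eq:tv})
applies to $Y$ with the plan $J^Y$. Hence $\sum_i\|J_i-J^Y_i\|\le6\epsilon(P)$ for all
$P$, and $J^Y=J$.
\end{proof}

\subsection{The minimisers of total variation}

The construction in~\cite{Hob} is guided by the idea of moving as little mass as
possible. We show that every minimiser has to behave in this way.

\begin{thm}\label{thm:all}
Suppose $L_0$ and $L_1$ are finite. Every consistent martingale $Y$ with
$\E\,\sV_1(Y)=V_1$ is piecewise constant and has $\E\,\sV_0(Y)=L_0$. Consequently there
is a Markov martingale which minimises both expectations.
\end{thm}

\begin{proof}
Choose $(P_n)$ so that the sums defining $V_1$ converge to $V_1$. For each interval of
$P_n$, the off-diagonal part of the law of $(Y_{t_{i-1}},Y_{t_i})$ is a flow from
$(\mu_{t_{i-1}}-\mu_{t_i})^+$ to $(\mu_{t_i}-\mu_{t_{i-1}})^+$. Apply
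Lemma~\ref{lem:route}, and let $\E_n$ denote integration against the sum over $i$ of
the laws of the chains. This measure has mass at most $L_0$. Put
$D=\sum_j|\Delta Z_j|-|Z_N-Z_0|\ge0$. Adding the common mass to the law of $(Z_0,Z_N)$
gives an element of $\sM(\mu_{t_{i-1}},\mu_{t_i})$. Therefore
\[ \E_nD\le V_1-\sum_iM_1(\mu_{t_{i-1}},\mu_{t_i})\longrightarrow0. \]

Fix $\eta>0$ and $0<r<R$. Let $\tau$ be the first $j$ with $|Z_j-Z_0|\ge r$, or $N$ if
there is none. Treating the move at $\tau$ separately, we have
\begin{equation}\label{eq:trunc}
\sum_j\big(|\Delta Z_j|\wedge\eta\big)\le\eta+r+|Z_N-Z_\tau|+D.
\end{equation}
Let $\xi=(\operatorname{sgn}(Z_\tau-Z_0)(Z_\tau-Z_N))^+$. Optional stopping gives
$\E_n|Z_N-Z_\tau|=2\E_n\xi$. Also $D\ge2(\xi\wedge r)$, so $\E_n[\xi;\xi\le R]\to0$.

To control large $\xi$, let $f(0)=f'(0)=0$ and $f''=(2/R)\one_{[-R,R]}$. Then
$f(u)\ge|u|$ for $|u|\ge R$, and the first-order Taylor remainder of $f$ over a step
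$v$ is at most $\min(v^2/R,4|v|)$. The moves of the chains have the same mean measure
as the non-zero increments of $Y$ along $P_n$. Hence
\[ \E_n[\xi;\xi>R]\le\E_nf(Z_N-Z_\tau)
 \le\E\big[\sV_1(Y)\min(\sV_1(Y)/R,\,4)\big], \]
which tends to zero as $R\to\infty$.

Integrate (\ref{eq:trunc}), and let $n\to\infty$, $R\to\infty$ and $r\downarrow0$ in
turn. We obtain
\[ \lim_n\sum_i\E\big[|Y_{t_i}-Y_{t_{i-1}}|\wedge\eta\big]\le\eta L_0. \]
The sums increase with $n$, so the bound holds for each $n$. Dividing by $\eta$ and
letting $\eta\downarrow0$ gives $\sum_i\Prob(Y_{t_i}\ne Y_{t_{i-1}})\le L_0$. Thus
$\E\,\sV_0(Y)=L_0$. For the last assertion apply Theorem~\ref{thm:step} to $J^Y$.
\end{proof}

\begin{cor}\label{cor:unique}
Suppose $\mu_t$ has density $\rho(t,x)=\rho(0,x)+\int_0^t\dot\rho(s,x)ds$, where
$\iint(1+|x|)|\dot\rho|\,dx\,dt<\infty$. Put $\gamma_t=\dot\rho(t,x)^-dx$ and
$\lambda_t=\dot\rho(t,x)^+dx$. Then $V_1=\int_0^TM_1(\gamma_t,\lambda_t)\,dt$, and, up
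to equality in law, exactly one consistent Markov martingale attains this value.
\end{cor}

\begin{proof}
We have $L_0\le\iint\dot\rho^-$ and $L_1\le\iint|x||\dot\rho|$. Let $Y$ be a minimiser.
By Theorem~\ref{thm:all}, $J^Y$ has mass $L_0$, and its $(t,y)$- and $(t,x)$-marginals
differ by $\dot\rho\,dt\,dx$. These marginals must therefore be $\lambda_t\,dt$ and
$\gamma_t\,dt$. As $Y$ is a martingale of integrable variation, $J^Y=\pi_t\,dt$ with
$\pi_t\in\sM(\gamma_t,\lambda_t)$ for almost all $t$.

Beiglb\"ock and Juillet \cite[Theorem 7.4]{BJ1} proved that the martingale coupling
minimising $\int|y-x|\,d\pi$ is unique when the first marginal has no atoms. Let
$\pi_t^*$ be this minimiser in $\sM(\gamma_t,\lambda_t)$. The map
$t\mapsto M_1(\gamma_t,\lambda_t)$ is Borel by Proposition~\ref{prop:one}, so
$t\mapsto\pi_t^*$ has a Borel graph and is measurable. Then $\pi_t^*\,dt$ is a jump
plan. Theorem~\ref{thm:step} and the minimality of $Y$ give $\pi_t=\pi_t^*$ for almost
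all $t$. So all minimisers have the same jump plan, and Theorem~\ref{thm:step}
completes the proof.
\end{proof}

\begin{eg}[Brownian motion]
Let $\mu_t$ be the centred Gaussian law of variance $t$. Then $L_1=\sqrt{2T/\pi}$, and
Corollary~\ref{cor:unique} applies on $[\epsilon,T]$ for each $\epsilon>0$. Since $V_1$
is finite and additive over time intervals, a minimiser on $[0,T]$ restricts to a
minimiser on $[\epsilon,T]$. Letting $\epsilon\downarrow0$, we conclude that the fake
Brownian motion of \cite[Section 4]{Hob} is the only Markov martingale with these
marginals and least expected total variation.
\end{eg}

\end{document}
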